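\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\PG}{\Gamma_{\!G}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremN}{Theorem}[section]
\newtheorem{lemmaN}[theoremN]{Lemma}
\newtheorem{corollaryN}[theoremN]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{An Elementary Proof of the Characterization\\ of the Prime Graphs of Solvable Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{prime graph} $\PG$ of a finite group $G$ has the prime divisors of $|G|$ as its vertices, and joins $p$ to $q$ when $G$ has an element of order $pq$. Gruber, Keller, Lewis, Naughton and Strasser proved that the prime graphs of solvable groups are, up to isomorphism, the complements of the triangle-free $3$-colorable graphs. We give a short, self-contained proof that uses neither Hall subgroups nor the structure theory of Frobenius and $2$-Frobenius groups. The color of a prime $p$ is determined by whether $p$ divides $|G'|$ and whether the lowest $p$-factor in a fixed chief series is cyclic. We also recover the two stronger statements about Frobenius digraphs from which the theorem was first deduced.
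\end{abstract}

\section{Introduction.}

The prime graph goes back to work of Gruenberg and Kegel in the 1970s. One of their results, published by Williams \cite[Thm.~A]{Williams}, says that a solvable group whose prime graph is disconnected is a Frobenius or a $2$-Frobenius group. A second restriction comes from Higman's theorem \cite{Higman} that a solvable group in which all elements have prime power order involves at most two primes. Lucido put it in the following form.

\begin{lemma}[Three Primes Lemma, \cite{Lucido}]\label{three}
Among any three prime divisors of the order of a solvable group $G$, some two are adjacent in $\PG$.
\end{lemma}

Gruber, Keller, Lewis, Naughton and Strasser found the one further restriction needed for a complete description.

\begin{theorem}[{\cite[Thm.~2.10]{GKLNS}}]\label{main}
The following are equivalent for a graph $\Gamma$.
\begin{enumerate}
\item[(a)] $\Gamma\cong\PG$ for some solvable group $G$.
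\item[(b)] The complement $\overline\Gamma$ is triangle-free and $3$-colorable.
\end{enumerate}
\end{theorem}

Their proof that (a) implies (b) orients $\overline{\PG}$ by applying the Gruenberg--Kegel theorem to Hall subgroups. They analyze $2$-Frobenius groups on two and three primes, using Thompson's theorem on Frobenius kernels and the Sylow structure of Frobenius complements, and show that the resulting \emph{Frobenius digraph} has no directed $3$-path. The Gallai--Roy theorem then supplies a coloring, and Lemma~\ref{three} is quoted to exclude triangles. The later treatments known to us either follow this route \cite[\S2]{Florez} or take the theorem as an input \cite{JK,Renner}.

In this paper we write the coloring down directly. Fix a chief series of $G$, and let $V_p$ be its lowest factor of order divisible by $p$. The three color classes are the primes not dividing $|G'|$, the primes dividing $|G'|$ with $V_p$ cyclic, and the remaining primes. Each class is a clique of $\PG$ for a one-line reason, and the same tools prove Lemma~\ref{three}. Section 2 contains the whole proof of Theorem~\ref{main}. Besides Sylow's theorems, the Frattini argument and the fact that chief factors of solvable groups are elementary abelian, it assumes only that there are infinitely many primes congruent to $1$ modulo any given positive integer. Section 3, which is not needed for Theorem~\ref{main}, recovers the results of \cite{GKLNS} on the Frobenius digraph.

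Several ingredients are borrowed. Lemma~\ref{count} and its proof are classical in the theory of Frobenius complements; see \cite[Ch.~6]{Isaacs}. Keeping one chief factor for each prime is the idea behind $\sigma$-reduced groups \cite{Keller94,Keller95}, which also appear in \cite[\S3]{GKLNS}. Work on those groups already exploits the fact that the Sylow subgroups of their second derived subgroup are noncyclic; see \cite[\S5]{JK}. For the converse we keep the three-layer design of \cite[Thm.~2.8]{GKLNS}, but write out an induced module where that proof quotes \cite[Lem.~1.8]{Keller94}. Our main contribution is the direct coloring and the short proof of (a)$\Rightarrow$(b) that it gives.

We close with notation. Groups are finite, and graphs are finite and simple. We write $\pi(G)$ for the set of prime divisors of $|G|$, and $p\sim q$ when $p$ and $q$ are adjacent in $\PG$. A $3$-coloring of $\overline{\PG}$ is a partition of $\pi(G)$ into three cliques of $\PG$, which may be empty. A $3$-path has three edges and four distinct vertices. We use freely that if a subgroup or quotient of $G$ has an element of order $pq$, then so does $G$.

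\section{Characterization.}

We start with a counting argument that produces fixed points.

\begin{lemmaN}\label{count}
Let $q$ and $r$ be primes, possibly equal, and let $H$ be a noncyclic group of order $qr$ with a normal subgroup $Q$ of order $q$. If $H$ acts linearly on a vector space $V\neq0$ of characteristic $p\ne q$, then some element of prime order in $H$ fixes a nonzero vector.
\end{lemmaN}

\begin{proof}
Suppose not, and take $0\ne v\in V$. For each subgroup $X\neq1$ of $H$, the vector $\sum_{x\in X}xv$ is fixed by $X$, so it is $0$. Since $H$ is not cyclic, all $q(r-1)$ elements outside $Q$ have order $r$. Thus $H$ is the union of $Q$ and $q$ subgroups of order $r$, any two of these $q+1$ subgroups meeting trivially. Adding their sums gives
\[
0=qv+\sum_{x\in H}xv=qv,
\]
a contradiction.
\end{proof}

Now let $G$ be solvable, and fix a chief series of $G$, written in increasing order.

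\begin{definition}
For $p\in\pi(G)$, let $K_p$ be the first term of the series whose order is divisible by $p$, let $L_p$ be the preceding term, and put $V_p=K_p/L_p$. Write $p\prec q$ if $K_p<K_q$.
\end{definition}

The factor $V_p$ is a nonzero $\FF_p$-vector space on which $G$ acts by conjugation. As $p\nmid|L_p|$, a Sylow $p$-subgroup $E_p$ of $K_p$ is isomorphic to $V_p$. The relation $\prec$ is a total order on $\pi(G)$, and $p\prec q$ implies $q\nmid|K_p|$.

\begin{lemmaN}\label{edge}
Let $p\prec q$. Each of the following implies $p\sim q$.
\begin{enumerate}
\item[(a)] Some element of order $q$ in $G$ fixes a nonzero vector of $V_p$.
\item[(b)] $V_p$ is cyclic and $q$ divides $|G'|$.
\item[(c)] $V_q$ is not cyclic.
\end{enumerate}
\end{lemmaN}

\begin{proof}
(a) Since $q\nmid|L_p|$, the image of this element in $G/L_p$ has order $q$, and it commutes with an element of order $p$.

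(b) Here $\Aut(V_p)$ is abelian, so $G'$ acts trivially on $V_p$. Apply (a).

(c) Here $E_q$ has a noncyclic subgroup of order $q^2$. Apply Lemma~\ref{count} to its action on $V_p$, and then (a).
\end{proof}

\begin{theoremN}\label{necessary}
If $G$ is solvable, then $\overline{\PG}$ is $3$-colorable and triangle-free.
\end{theoremN}

\begin{proof}
Partition $\pi(G)$ into the sets
\[
\pi(G)\setminus\pi(G'),\qquad
\{p\in\pi(G'): V_p\text{ is cyclic}\},\qquad
\{p\in\pi(G'): V_p\text{ is not cyclic}\}.
\]
The first is a clique of $\PG$ because its members divide the order of the abelian group $G/G'$. The second is a clique by Lemma~\ref{edge}(b), and the third by Lemma~\ref{edge}(c). So $\overline{\PG}$ is $3$-colorable.

Next let $p\prec q\prec r$. We show that two of these primes are adjacent. By Lemma~\ref{edge}(c) we may assume $|E_q|=q$. The Frattini argument gives $G=K_qN_G(E_q)$, and $r\nmid|K_q|$, so some element $y$ of order $r$ normalizes $E_q$. If the group $E_q\langle y\rangle$ of order $qr$ is cyclic, then $q\sim r$. Otherwise, by Lemma~\ref{count}, it has an element of order $q$ or $r$ fixing a nonzero vector of $V_p$. Then $p\sim q$ or $p\sim r$ by Lemma~\ref{edge}(a).
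\end{proof}

\begin{remark}
It matters that $V_p$ is the lowest $p$-factor. In $S_4$, both $2$ and $3$ divide the order of the derived subgroup and both occur as orders of chief factors, yet they are not adjacent.
\end{remark}

For the converse we form two semidirect products, and read off both prime graphs from the following observation.

\begin{lemmaN}\label{semidirect}
Let $X=W\rtimes Y$, where $W$ is abelian of order prime to $|Y|$. Then $\pi(W)$ is a clique of $\Gamma_{\!X}$, and the subgraph induced on $\pi(Y)$ is $\Gamma_{\!Y}$. Primes $p\in\pi(W)$ and $q\in\pi(Y)$ are adjacent exactly when some element of order $q$ in $Y$ centralizes an element of order $p$ in $W$.
\end{lemmaN}

\begin{proof}
The first assertion is clear, and the second holds because subgroups of order prime to $|W|$ embed in $X/W\cong Y$. An element of order $pq$ is a product of commuting elements $w$ and $x$ of orders $p$ and $q$. Then $w\in W$, and the image of $x$ in $Y$ has order $q$ and acts on $W$ as $x$ does. The converse is immediate.
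\end{proof}

\begin{theoremN}\label{sufficient}
If $F$ is triangle-free and $3$-colorable, then $F\cong\overline{\PG}$ for some solvable group $G$.
\end{theoremN}

\begin{proof}
Let $A,B,C$ be the color classes. Rename the vertices by distinct primes, treating the classes in this order, so that each prime is congruent to $1$ modulo all the primes in earlier classes.

For $s\in A\cup B$, let $\langle x_s\rangle$ be a group of order $s$. Put
\[
J=U\rtimes T,\qquad U=\prod_{b\in B}\langle x_b\rangle,\qquad T=\prod_{a\in A}\langle x_a\rangle,
\]
where $x_a$ acts on $\langle x_b\rangle$ by an automorphism of order $a$ if $ab$ is an edge of $F$, and trivially if not. These automorphisms exist and commute, since $\Aut\langle x_b\rangle$ is cyclic of order $b-1$. By Lemma~\ref{semidirect}, $\overline{\Gamma_{\!J}}$ is the subgraph of $F$ induced on $A\cup B$.

Fix $c\in C$, and let $S\subseteq A\cup B$ be its set of neighbors in $F$. The subgroups
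\[
M=\langle x_s: s\in B\cup S\rangle,\qquad N=\langle x_b: b\in B\setminus S\rangle
\]
are normal in $J$, the first because it contains $U$. As $F$ is triangle-free, the elements $x_s$ with $s\in S$ commute. Hence $M/N$ is cyclic of order $\prod_{s\in S}s$, which divides $c-1$, and there is a homomorphism $\lambda\colon M\to\FF_c^\times$ with kernel $N$. Form the induced $J$-module
\[
W_c=\{f\colon J\to\FF_c \mid f(mg)=\lambda(m)f(g)\text{ for all }m\in M,\ g\in J\},\qquad (xf)(g)=f(gx).
\]
It has dimension $|J:M|\ge1$. We claim that an element $x\in J$ of prime order $s$ fixes a nonzero vector of $W_c$ exactly when $s\notin S$.

If $s\in S$, then $s$ divides neither $|J:M|$ nor $|N|$, so every conjugate of $x$ lies in $M\setminus N$. Thus $(xf)(g)=\lambda(gxg^{-1})f(g)$ with $\lambda(gxg^{-1})\ne1$ for all $g$, and $xf=f$ forces $f=0$. If $s\notin S$, then $s\nmid|M:N|$, so $\langle x\rangle\cap M\le N$. We may therefore define $f(mx^i)=\lambda(m)$ on $M\langle x\rangle$ and $f=0$ elsewhere. This is a nonzero vector of $W_c$ fixed by $x$, which proves the claim.

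The group $G=\bigl(\prod_{c\in C}W_c\bigr)\rtimes J$ is solvable, and Lemma~\ref{semidirect} together with the claim gives $\overline{\PG}=F$.
\end{proof}

Theorems~\ref{necessary} and \ref{sufficient} are the two implications of Theorem~\ref{main}, whose proof is now complete.

\section{The Frobenius Digraph.}

In \cite{GKLNS}, both implications are deduced from statements about an orientation of $\overline{\PG}$. We show that these statements also follow quickly from Section 2. Hall subgroups and the Gruenberg--Kegel theorem are needed here because the orientation is defined through them.

\begin{definition}[\cite{GKLNS}]
Let $G$ be solvable, and let $H$ be a Hall subgroup for two nonadjacent primes. By \cite[Thm.~A]{Williams}, $H$ is Frobenius or $2$-Frobenius. So the primes can be named $p$ and $q$ in such a way that either $H$ is a Frobenius group with a $q$-group as kernel, or $\Fit(H)$ is a $p$-group and $H/\Fit(H)$ is a Frobenius group with a $q$-group as kernel. The \emph{Frobenius digraph} of $G$ directs this edge of $\overline{\PG}$ as $p\to q$.
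\end{definition}

A Frobenius group is generated by its complements, so in either case $H$ is generated by $p$-elements. The image of $H$ in a quotient of $G$ is a Hall $\{p,q\}$-subgroup of that quotient. Consequently,
\begin{equation}\label{quot}
\text{if $p\to q$ and $q$ divides the order of a quotient of $G$, then so does $p$.}
\end{equation}

\begin{corollaryN}[{\cite[Cor.~2.7]{GKLNS}}]
There is no directed $3$-path in the Frobenius digraph of a solvable group $G$.
\end{corollaryN}

\begin{proof}
Suppose $p\to q\to r\to s$. Let $Y$ be a quotient of $G$ of least order subject to $s\in\pi(Y)$. Then $r\in\pi(Y)$ by \eqref{quot}. Every minimal normal subgroup of $Y$ is an $s$-group, so $s\prec r$ for any chief series of $Y$. Since $r$ and $s$ are not adjacent, Lemma~\ref{edge}(c) shows that $Y$ has a chief factor of order $r$. Hence some quotient $X$ of $G$ has a normal subgroup $R$ of order $r$.

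By \eqref{quot}, $q$ divides $|X|$. Also by \eqref{quot}, applied to $p\to q$, the group $G$ has no quotient of order $q$. So $q$ divides $|X'|$. But $X'$ centralizes $R$, which gives $q\sim r$, a contradiction.
\end{proof}

\begin{corollaryN}[{\cite[Thm.~2.8]{GKLNS}}]
Every orientation of a triangle-free graph $F$ that has no directed $3$-path is isomorphic to the Frobenius digraph of a solvable group.
\end{corollaryN}

\begin{proof}
There is no directed cycle, since it would have length at least $4$ and contain a $3$-path. Put a vertex in $A$, $B$ or $C$ according as the longest directed path ending there has $0$, $1$ or $2$ edges. Every arrow then runs from an earlier class to a later one. Build $G$ from this coloring as in Theorem~\ref{sufficient}. For an arrow from $s$ to $t$, a Hall $\{s,t\}$-subgroup of $G$ is $\langle x_t\rangle\rtimes\langle x_s\rangle$ if $t\in B$, and $W_t\rtimes\langle x_s\rangle$ if $t\in C$. In both cases $x_s$ acts fixed point freely, so this is a Frobenius group whose kernel is a $t$-group. Thus $s\to t$ in the Frobenius digraph of $G$.
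\end{proof}

\end{document}
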